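# Orthogonality graphs and a short proof of the Kapovich–Millson theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Millson proved that every affine scheme of finite type over $\mathbb Q$ has an open subscheme, containing all its real points, that is open in the $PO(3)$-character scheme of an Artin group and of a Shephard group. We give a short self-contained proof and show that right-angled groups suffice. The defining graph is the orthogonality graph of a finite set of vectors over the coordinate ring. We also give a short proof of their other main theorem, that infinitely many Artin groups are not fundamental groups of smooth complex varieties.

## 1. Introduction

Let $H=PO(3)=SO(3)$ be the algebraic group over $\mathbb Q$ defined by the form $x\cdot y=x_1y_1+x_2y_2+x_3y_3$. For a finitely generated group $G$, let $\operatorname{Hom}(G,H)$ be the affine scheme whose points over a $\mathbb Q$-algebra $B$ are the homomorphisms $G\to H(B)$. The character scheme is
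$$X(G,H)=\operatorname{Spec}\,\mathcal O(\operatorname{Hom}(G,H))^H .$$
Schemes are not assumed reduced or irreducible.

The *right-angled Artin group* of a finite graph has a generator $s_u$ for each vertex $u$ and a relation $s_us_v=s_vs_u$ for each edge $uv$. Adding the relations $s_u^2=1$ gives the *right-angled Coxeter group*. Coxeter groups are the Shephard groups whose vertex labels all equal 2.

**Theorem A.** *Let $S$ be an affine scheme of finite type over $\mathbb Q$. There are a finite graph $\Gamma$ and an open subscheme $U\subset S$, containing all real points of $S$, with the following property. If $G$ is the right-angled Artin group or the right-angled Coxeter group of $\Gamma$, then $U$ is isomorphic over $\mathbb Q$ to an open subscheme of $X(G,H)$.*

**Theorem B.** *For $n\ge4$, the right-angled Artin group $\mathbb Z^3*F_n$ is not the fundamental group of a smooth connected complex algebraic variety.*

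Here $F_n$ is free of rank $n$. Varieties are separated and of finite type, but need not be quasi-projective. The groups in Theorem B have distinct first Betti numbers. So Theorems A and B contain the two main results of Kapovich and Millson, [KM98, Theorems 1.2 and 1.1]. (We use the numbering of the 1997 preprint.) Section 4 also recovers their refinement on representations with finite image, [KM98, Theorem 1.8].

### Previous work

The proof of universality in [KM98, §§3–12] has three stages. It proves a scheme-theoretic form of Mnëv's theorem [Mn] by gluing von Staudt configurations. It then converts configurations into representations of Shephard groups with edge labels 2, 4 and 6. Finally it passes to Artin groups, using group cohomology and a comparison of completed local rings.

The later paper [KM17] works with Coxeter groups with labels 2 and 4, and still uses a cohomological rigidity computation. Lee and Vakil [LV] prove another scheme-theoretic form of Mnëv's theorem. Rapinchuk [Ra] proves a universality theorem for reduced character varieties of Kazhdan groups, with a target group that depends on the variety. I know of no proof of [KM98, Theorem 1.2] other than the one through arrangements.

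For Serre's problem, [KM98] combines universality with a restriction on singularities that comes from Morgan's mixed Hodge theory of minimal models. The simplest earlier proof I know is that of Dimca, Papadima and Suciu [DPS, Theorem 11.7]. They prove more: a right-angled Artin group is quasi-Kähler exactly when it is a product of free groups. Their proof rests on Arapura's structure theorem for cohomology jump loci [Ar]. See [BC, LX] for extensions.

### What is new

1. The proof of Theorem A uses only linear algebra and quaternions. It needs no form of Mnëv's theorem, no gluing of configurations, no cohomology and no deformation theory. One calculation both fixes the coordinate frame and recovers the ring. Artin and Coxeter groups are treated by the same argument.
2. To my knowledge, it is new that right-angled groups suffice in Theorem A.
3. The examples in Theorem B are covered by [DPS]; the contribution is the proof. Its only nonelementary input is Deligne's basic theorem on logarithmic forms, which the earlier proofs also use. It needs no minimal models, jump loci or fibrations over curves.

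Several ideas are borrowed. Representing points of the projective plane by half-turns is the idea of [KM98]. Encoding $ab+c$ by one incidence is the ternary-ring form [Ha] of von Staudt's coordinatization. Proposition 2 is a finite, ring-theoretic analogue of Uhlhorn's theorem on maps that preserve orthogonality [Uh]. For $S=\operatorname{Spec}\mathbb Q$ our vectors span the 13 rays of Yu and Oh [YO], who proved their rigidity in the Hermitian setting. The commutator sign in Lemma 3 is classical; it is used in [BCDLM] to study components of representation spaces of right-angled Artin groups. The proof of Theorem B uses the first step of the logarithmic Castelnuovo–de Franchis argument [Ba, Ca].

## 2. Proof of Theorem A

### 2.1. The graph

Write $S=\operatorname{Spec}A$ with $A=\mathbb Q[x_1,\dots,x_n]/(P_1,\dots,P_m)$, where the $P_j$ have integer coefficients. Choose a finite list of polynomials such that:

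- it begins with $0,1,x_1,\dots,x_n$ and contains every $P_j$;
- each further entry is the negative of an earlier entry, or the sum or product of two earlier entries.

Let $\Sigma\subset A$ consist of the images of the entries and of their negatives. For example, for $A=\mathbb Q[x]/(x^5)$ one can take $\Sigma=\{0,\pm1,\pm x,\pm x^2,\pm x^4\}$.

**Lemma 1.** *Let $B$ be a $\mathbb Q$-algebra. Suppose that a map $f:\Sigma\to B$ satisfies $f(0)=0$, $f(1)=1$, and*
$$ab+c+d=0\ \Longrightarrow\ f(a)f(b)+f(c)+f(d)=0\qquad(a,b,c,d\in\Sigma).\tag{1}$$
*Then $f$ extends uniquely to a $\mathbb Q$-algebra homomorphism $A\to B$.*

*Proof.* Apply (1) to the identities
$$0\cdot0+a+(-a)=0,\qquad a\cdot1+b+(-a-b)=0,\qquad ab+0+(-ab)=0.$$
This shows that $f$ respects negatives, and respects sums and products that lie in $\Sigma$. By induction along the list, $f(\bar P)=P(f(\bar x_1),\dots,f(\bar x_n))$ for each entry $P$, where the bar denotes the image in $A$. For $P=P_j$ the left side is $0$. Hence $x_i\mapsto f(\bar x_i)$ defines the required homomorphism. ∎

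Define the graph $\Gamma$ as follows:
$$V=\{u\in\Sigma^3:\text{ some coordinate of }u\text{ equals }1\},\qquad u\text{ is adjacent to }v\iff u\cdot v=0\text{ in }A.$$
The standard basis vectors $e_1,e_2,e_3$ are among the vertices. Put
$$U=\operatorname{Spec}A[1/\Delta],\qquad \Delta=\prod_{u\in V}u\cdot u .$$

Each factor of $\Delta$ has the form $1+a^2+b^2$, so $U$ contains all real points of $S$. If $U$ is empty there is nothing to prove. Otherwise every $u\cdot u$ is nonzero, so $\Gamma$ has no loops. Every vertex $u$ has a neighbour: if $u_j=1$ and $i\neq j$, take $e_i-u_ie_j$.

### 2.2. Rigidity

Let $B$ be a local $\mathbb Q$-algebra. A *realization* over $B$ is a family $(p_u)_{u\in V}$ of vectors in $B^3$, each taken up to multiplication by a unit, such that:

- **(R1)** $p_u\cdot p_u$ is a unit;
- **(R2)** $p_u\cdot p_v=0$ whenever $u\cdot v=0$;
- **(R3)** $p_u\cdot p_{e_i}$ is a unit whenever $u_i=1$.

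A point $f\in U(B)$ is a homomorphism $A\to B$ such that $f(\Delta)$ is a unit. We apply $f$ to vectors coordinatewise. For $g\in H(B)$, the vectors $p_u=g\,f(u)$ clearly form a realization.

**Proposition 2.** *Every realization arises in this way from exactly one pair $(g,f)\in H(B)\times U(B)$.*

*Proof.* The vectors $p_{e_1},p_{e_2},p_{e_3}$ have an invertible diagonal Gram matrix, so they form a basis of $B^3$. By (R3), the $i$-th coordinate of $p_u$ in this basis is a unit whenever $u_i=1$. We can therefore rescale the basis to a basis $b_1,b_2,b_3$ with $p_{(1,1,1)}=b_1+b_2+b_3$. Write $p_u=\sum_i p_u^i\,b_i$, and let $q_i$ be the unit $b_i\cdot b_i$.

Let $\{i,j,k\}=\{1,2,3\}$ and $a\in\Sigma$. The vertex $w=e_i-ae_j$ is adjacent to $e_k$, so $p_w^k=0$. It is also adjacent to every vertex $u$ with $u_i=a$ and $u_j=1$. For such $u$, (R2) gives
$$q_i\,\frac{p_u^i}{p_u^j}=-q_j\,\frac{p_w^j}{p_w^i}.$$
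The right side does not depend on $u$. Hence there are functions $f_{ij}:\Sigma\to B$ such that
$$p_u^i/p_u^j=f_{ij}(u_i)\quad\text{whenever }u_j=1,\tag{2}$$
and the previous equation becomes
$$q_i\,f_{ij}(a)=-q_j\,f_{ji}(-a).\tag{3}$$

Taking $u=e_j$ and $u=(1,1,1)$ in (2) gives $f_{ij}(0)=0$ and $f_{ij}(1)=1$. Next take $u=ae_i+e_j+e_k$. Then $p_u^k/p_u^j=f_{kj}(1)=1$, so $f_{ij}(a)=f_{ik}(a)$. Call this common value $f_i(a)$. Applying (3) twice gives
$$q_if_i(a)=-q_kf_k(-a)=q_jf_j(a).$$
Putting $a=1$ shows that $q_1=q_2=q_3=:q$. It follows that $f_1=f_2=f_3=:f$.

The matrix $T$ with columns $b_1,b_2,b_3$ satisfies $T^{\mathsf t}T=qI$, and hence $(\det T)^2=q^3$. So $g=(q/\det T)\,T$ lies in $H(B)$. By (2), each $p_u$ is a unit multiple of $g\,f(u)$. Thus (R2) says that $f(u)\cdot f(v)=0$ whenever $u\cdot v=0$. Since
$$(a,c,1)\cdot(b,1,d)=ab+c+d,$$
the map $f$ satisfies (1). By Lemma 1 it extends to a homomorphism $A\to B$, and by (R1) this homomorphism lies in $U(B)$.

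For uniqueness, suppose that $(g',f')$ gives the same realization. Then $g^{-1}g'$ preserves the lines spanned by the vectors $e_i$ and $e_i+e_j$, so it is a scalar $\lambda$. As it lies in $SO(3)$, we have $\lambda^2=\lambda^3=1$, so $g=g'$. The vertices $(a,0,1)$ now give $f=f'$. ∎

### 2.3. Realizations are representations

We recall the quaternion description of $SO(3)$. Let $\mathbb H_B=B\oplus B^3$ be Hamilton's quaternion algebra over $B$, with real part $\operatorname{Re}$ and norm $N$. Elements of $B^3$ are called *pure*; they multiply by the rule $xy=-x\cdot y+x\times y$.

Conjugation on pure quaternions identifies the algebraic group $\mathbb H^\times/\mathbb G_m$ with $H$. In particular, $H(B)=\mathbb H_B^\times/B^\times$ when $B$ is local. Write $[x]\in H(B)$ for the class of an invertible quaternion $x$. If $x$ is pure, then $[x]$ is the half-turn about $x$; thus $[x]^2=1$ and $g[x]g^{-1}=[gx]$ for $g\in H(B)$.

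The expression
$$\kappa([x],[y])=\operatorname{Re}(xyx^{-1}y^{-1})$$
is unchanged by rescaling $x$ or $y$. It therefore defines a regular function on $H\times H$, which is invariant under simultaneous conjugation. For pure $x,y$ we have $xyx^{-1}y^{-1}=(xy)^2/N(xy)$. The identity $\operatorname{Re}(z^2)=2(\operatorname{Re}z)^2-N(z)$ then gives
$$1+\kappa([x],[y])=\frac{2\,(x\cdot y)^2}{N(x)N(y)}\qquad(x,y\text{ pure}).\tag{4}$$

**Lemma 3.** *For $x,y\in\mathbb H_B^\times$ the following are equivalent:*

1. *$[x]$ and $[y]$ commute, and $1-\kappa([x],[y])$ is a unit;*
2. *$x$ and $y$ are pure and orthogonal.*

*Proof.* Assume the first condition. Then $xyx^{-1}y^{-1}$ is a scalar, namely $\kappa$. Taking norms gives $(1-\kappa)(1+\kappa)=0$, so $\kappa=-1$. Thus $xyx^{-1}=-y$ and $yxy^{-1}=-x$. Taking real parts shows that $x$ and $y$ are pure, and then $-2\,x\cdot y=xy+yx=0$. Conversely, orthogonal pure quaternions anticommute, so their classes commute and $\kappa=-1$. ∎

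Let $G$ be the right-angled Artin or Coxeter group of $\Gamma$. Define an invariant regular function on $\operatorname{Hom}(G,H)$ by
$$\delta(\rho)=\prod_{\text{edges }uv}\bigl(1-\kappa(\rho s_u,\rho s_v)\bigr)\ \prod_{(u,i):\,u_i=1}\bigl(1+\kappa(\rho s_u,\rho s_{e_i})\bigr).$$
Let $\Omega$ be the affine open subscheme on which $\delta$ is invertible.

Let $B$ be local and $\rho\in\Omega(B)$, and write $\rho(s_u)=[p_u]$. Every vertex has a neighbour, so by Lemma 3 all the $p_u$ are pure and satisfy (R2). They satisfy (R1) because they are invertible, and (R3) by (4). Conversely, by Lemma 3 and (4), each realization defines a point $s_u\mapsto[p_u]$ of $\Omega(B)$. The relations $s_u^2=1$ hold automatically. So for either group, $\Omega(B)$ is the set of realizations over $B$.

Proposition 2 now says that the morphism
$$\Phi:H\times U\longrightarrow\Omega,\qquad \Phi(g,f)(s_u)=g\,[f(u)]\,g^{-1},\tag{5}$$
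is bijective on points over every local $\mathbb Q$-algebra.

A morphism of affine $\mathbb Q$-schemes with this property is an isomorphism. Indeed, it is a monomorphism, because equality of two points can be tested on local rings. After base change to any local ring of the target it also has a section, and so becomes an isomorphism. The map of coordinate rings is therefore bijective after localization at each prime, hence bijective.

Under $\Phi$, conjugation on $\Omega$ corresponds to left translation on the factor $H$. Taking invariants commutes with inverting the invariant function $\delta$. Therefore
$$\mathcal O(X(G,H))[1/\delta]=\mathcal O(\Omega)^H\cong\bigl(\mathcal O(H)\otimes\mathcal O(U)\bigr)^H=\mathcal O(U).$$
So $U$ is isomorphic to the open subscheme $\{\delta\ne0\}$ of $X(G,H)$. This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $M$ be a smooth connected complex variety. By Nagata and Hironaka, $M=\overline M\setminus Z$ with $\overline M$ smooth and complete and $Z$ a normal crossing divisor. A *logarithmic $p$-form* is a global section of $\Omega^p_{\overline M}(\log Z)$. Wedge products of logarithmic forms are logarithmic. We use two standard results of Deligne [De, 3.2.13–3.2.15].

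- **(D1)** Logarithmic $p$-forms are closed. They inject into $H^p(M,\mathbb C)$, with image the term $F^pH^p$ of the Hodge filtration.
- **(D2)** The only possible Hodge types in $H^1(M,\mathbb C)$ are $(1,0)$, $(0,1)$ and $(1,1)$.

Let $L=F^1H^1$ be the space of logarithmic 1-forms. By (D2), $F^1$ and its complex conjugate span each weight-graded piece of $H^1$. Hence
$$L+\overline L=H^1(M,\mathbb C).\tag{6}$$

Suppose that $\pi_1(M)\cong\mathbb Z^3*F_n$ with $n\ge4$. The wedge $Y$ of the torus $T^3$ and $n$ circles is a classifying space for this group. Up to homotopy, $Y$ is obtained from $M$ by attaching cells of dimension at least 3. So $H^p(Y,\mathbb C)\to H^p(M,\mathbb C)$ is bijective for $p=1$ and injective for $p=2$.

Restriction to the torus gives a surjection
$$r:H^1(M,\mathbb C)\cong\mathbb C^{n+3}\longrightarrow H^1(T^3,\mathbb C)=\mathbb C^3$$
that commutes with complex conjugation. From the cohomology ring of $Y$ we get
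$$\alpha\smile\beta=0\iff r(\alpha)\text{ and }r(\beta)\text{ are linearly dependent}.\tag{7}$$

By (6), $\dim L\ge(n+3)/2>3$, so there is a nonzero $\eta\in L$ with $r(\eta)=0$. By (6) again, $r(L)+\overline{r(L)}=\mathbb C^3$, so there are $\alpha,\beta\in L$ with $r(\alpha)$ and $r(\beta)$ linearly independent.

By (7), the logarithmic 2-forms $\eta\wedge\alpha$ and $\eta\wedge\beta$ are zero in cohomology. By (D1), they vanish identically. At every point where $\eta\ne0$, the covectors $\alpha$ and $\beta$ are therefore multiples of $\eta$. Such points are dense, so $\alpha\wedge\beta=0$. This contradicts (7). ∎

## 4. Two supplements

The main theorems are now proved. The first supplement shows that the construction is also useful when $S$ has few or no real points.

**Proposition 4.** *In Theorem A, $U(\mathbb C)$ can be made to contain any given compact set $K\subset S(\mathbb C)$. In particular, $U$ can be chosen dense in $S$.*

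*Proof.* Rescale the generators so that $|x_i|\le1/2$ on $K$, and clear denominators in the relations. Choose $\ell\ge1$ such that each $P_j$ is a sum of at most $\ell$ monomials with coefficients $\pm1$, repetitions allowed. Adjoin a generator $t$, and present $A$ by the relations $2\ell t-1$ and $tP_1,\dots,tP_m$.

Build the list of §2.1 from the monomials, their products with $\pm t$, the partial sums of the $tP_j$, and the polynomials $2t,3t,\dots,2\ell t,-1,2\ell t-1$. Each element of $\Sigma$ is then either a rational constant or bounded by $1/2$ on $K$. So each factor $1+a^2+b^2$ of $\Delta$ has real part at least $1/2$ on $K$. For density, take a finite set $K$ that meets every irreducible component. ∎

The second supplement recovers the conclusion of [KM98, Theorem 1.8], at the cost of three edges with label 4.

**Proposition 5.** *Let $o\in S(\mathbb Q)$. There are an open subscheme $U\subset S$ containing all real points, and a graph with edge labels 2 and 4, with the following property. If $G'$ is the Artin or Coxeter group of this graph, there is an open immersion $U\hookrightarrow X(G',H)$ that sends $o$ to the class of a representation $\rho_0:G'\to H(\mathbb Q)$ with finite image and trivial centralizer.*

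*Proof.* Take $o$ as the origin. The $P_j$ then have no constant terms, so the further entries of the list in §2.1 can be built without using the entry $1$. Thus every element of $\Sigma$ other than $\pm1$ vanishes at $o$.

Let $D=V\cap\{\pm1\}^3$, and put $c_i=e_i+e_{i+1}$, with indices modulo 3. Delete the vertices of $D$ from $\Gamma$, and join $e_i$ to $c_i$ by an edge with label 4 for $i=1,2,3$. The new relations are
$$(s_{e_i}s_{c_i})^2=(s_{c_i}s_{e_i})^2 .$$
For orthogonal invertible pure quaternions $x,y$, the squares of $x(x+y)$ and $(x+y)x$ are $N(x)\bigl(N(x)-N(y)\mp2xy\bigr)$. If these are proportional, their pure parts force the factor to be $-1$. So, provided $x+y$ is invertible,
$$[x]\text{ and }[x+y]\text{ satisfy the relation with label 4}\iff N(x)=N(y).\tag{8}$$

Let $\delta'$ be the product of those factors of $\delta$ that involve no vertex of $D$, multiplied by the invariant function $(\operatorname{Re}z)^2/N(z)$, where $[z]=\rho(s_{c_1}s_{c_2}s_{c_3})$. Let $\Omega'\subset\operatorname{Hom}(G',H)$ be the locus where $\delta'$ is invertible. The real part of a product of three pure quaternions is minus their determinant, and $\det(c_1,c_2,c_3)=2$. Together with (8), this shows that formula (5) defines a morphism $\Phi':H\times U\to\Omega'$.

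We claim that $\Phi'$ is bijective on points over each local $\mathbb Q$-algebra $B$. It is injective, because the uniqueness argument in Proposition 2 used no vertex of $D$.

For surjectivity, note that each remaining vertex $u$ keeps its neighbour $e_i-u_ie_j$. So, as in §2.3, a point of $\Omega'(B)$ gives vectors $(p_u)_{u\notin D}$ satisfying (R1)–(R3). Each $p_{c_i}$ is a combination of $p_{e_i}$ and $p_{e_{i+1}}$ with unit coefficients. After rescaling,
$$p_{e_i}=b_i,\qquad p_{c_1}=b_1+b_2,\qquad p_{c_2}=b_2+b_3,\qquad p_{c_3}=b_3+\lambda b_1 .$$
By (8), $N(b_1)=N(b_2)=N(b_3)$ and $\lambda^2=1$. The last factor of $\delta'$ makes $1+\lambda$ a unit, so $\lambda=1$.

As in Proposition 2, a multiple $g$ of the matrix with columns $b_i$ lies in $H(B)$. Up to units, $p_u=gu$ for $u=e_i$ and $u=e_i+e_j$. The same holds for $u=e_i-e_j$, since this vertex is adjacent to $e_k$ and $e_i+e_j$.

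Now suppose that $u\in V$ is adjacent in $\Gamma$ to a vertex of $D$, so that $\pm u_1\pm u_2\pm u_3=0$. Evaluating at $o$ shows that exactly two coordinates of $u$ are $\pm1$ and that their terms cancel. The third coordinate is therefore $0$ in $A$, and $u=e_i\pm e_j$ for some $i\neq j$. Hence setting $p_v=gv$ for $v\in D$ extends our family to a realization on all of $V$. Surjectivity now follows from Proposition 2.

As in §2.3, $\Phi'$ is an isomorphism, and it identifies $U$ with the open subscheme $\{\delta'\ne0\}$ of $X(G',H)$. The representation $\rho_0=\Phi'(1,o)$ sends the generators to half-turns about the nine axes $e_i$ and $e_i\pm e_j$, and all nine occur. These half-turns preserve a cube, so the image of $\rho_0$ is finite. An element of the centralizer preserves all nine axes, so it is trivial. ∎

**Remark.** The image of $U$ is open, as [KM98, Theorem 1.2] asserts; we do not claim that it is closed. A restatement at the end of §12 of the preprint says "open and closed", but the argument there also gives only an open subscheme, the locus of finite realizations.
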